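# The BGK equation between two thermal walls: existence for all parameters, Fourier's law, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary nonlinear BGK equation on an interval whose ends reflect diffusely at temperatures $T_1$ and $T_2$. Evans and Menegaki constructed a steady state for a highly rarefied gas with well-separated wall temperatures. We prove existence for all wall temperatures, all Knudsen numbers $\kappa$ and every velocity dimension. The density and temperature of every steady state are bounded above and below, uniformly in $\kappa$. For an arbitrary temperature ratio, every steady state obeys Fourier's law as $\kappa\to0$, with the optimal uniform rate $O(\kappa)$. For the two standard collision frequencies, the steady state is unique if $\kappa$ is small, if $\kappa$ is large, or if $T_2/T_1$ is close to $1$.

## 1. Introduction

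### 1.1. The problem

Let $d\ge1$, write $v=(\xi,v_\perp)\in\mathbb R\times\mathbb R^{d-1}$, and let $M_T(v)=(2\pi T)^{-d/2}e^{-|v|^2/2T}$. Fix $a,b\in\mathbb R$. We consider
$$
\xi\,\partial_xf=\frac{\nu}{\kappa}\big(\rho M_T(v-u)-f\big),\qquad \nu=\rho^aT^b,\qquad 0<x<1, \tag{1.1}
$$
where $\rho=\int f\,dv$, $\rho u=\int vf\,dv$ and $d\rho T=\int|v-u|^2f\,dv$. The boundary conditions are
$$
\begin{aligned}
f(0,v)&=j_1\sqrt{2\pi/T_1}\,M_{T_1}(v)\quad(\xi>0),& j_1&=\int_{\xi<0}|\xi|f(0,v)\,dv,\\
f(1,v)&=j_2\sqrt{2\pi/T_2}\,M_{T_2}(v)\quad(\xi<0),& j_2&=\int_{\xi>0}\xi f(1,v)\,dv .
\end{aligned}\tag{1.2}
$$

A *steady state* is a function $f\ge0$ with $\iint f=1$ such that:

- $0<\rho,T<\infty$ a.e., $\nu\in L^1(0,1)$, and $\nu(1+|v|^2)f\in L^1$;
- for a.e. $v$, $f(\cdot,v)$ is absolutely continuous on $[0,1]$, and (1.1)–(1.2) hold with $j_1,j_2<\infty$.

For $\nu=1$ the integrability condition just means finite energy. The heat flux is $J=\frac12\int\xi|v|^2f\,dv$.

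The model of Evans and Menegaki [EM] is the case $d=1$, $\nu=1$. They use a centred Maxwellian. This gives the same steady states, because conservation of mass forces $u=0$ in either formulation.

### 1.2. Previous results

Evans and Menegaki [EM, Theorem 1 of the arXiv version] prove existence under two conditions,
$$
\kappa^2T_1>\gamma_2,\qquad \sqrt{T_2}-\sqrt{T_1}\ge\gamma_1\kappa^{1/2}T_2^{1/4}, \tag{1.3}
$$
with positive constants $\gamma_1,\gamma_2$. Their solution has density $1+O((\kappa^2T_1)^{-1/4})$ and a $\frac12$-Hölder temperature comparable to $\sqrt{T_1T_2}$. They single out uniqueness as the main open question. See [EP] for a recent account of the area.

Brull and Yun [BrY] treat the ellipsoidal BGK model for $d=3$, which includes (1.1) with $\nu=1$, under boundary conditions dominated by diffuse reflection. For sufficiently large $\kappa$ they obtain a solution, unique within a class defined by a priori bounds. Prescribed inflow is treated by Ukai [U] for large data and by Bang and Yun [BaY]. The papers [CELMM, EM2] concern thermostats in the bulk of a torus.

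For the Boltzmann equation, Arkeryd and Nouri [AN] prove large-data $L^1$ existence in a slab with diffuse reflection. Esposito, Lebowitz and Marra [ELM] derive Fourier's law for a small temperature difference, for solutions built by asymptotic expansion; see [DLYZ] for the temperature-jump correction. Nearly isothermal walls in general domains are treated perturbatively in [EGKM, Me].

To my knowledge, three things were not known for (1.1)–(1.2): existence for general parameters, Fourier's law for a large temperature difference, and uniqueness among all steady states.

### 1.3. New results

By reflection we may assume $T_1\le T_2$. Rescaling $v$ replaces $(T_1,T_2,\kappa)$ by $(1,\,T_2/T_1,\,\kappa T_1^{1/2-b})$. We therefore take
$$T_1=1,\qquad T_2=1+\delta\le\Theta,$$
where $\Theta$ is arbitrary. Unless stated otherwise, the constants $c,C>0$ depend only on $d,a,b,\Theta$. In particular they do not depend on $\kappa$ or on the steady state.

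**Theorem 1 (existence and uniform bounds).** *For every $\kappa>0$ there is a steady state. Every steady state has $u=0$, constant $J$, and*
$$
c\le\rho,T\le C,\qquad f\le Ce^{-c|v|^2},\qquad c\,\frac{\delta\kappa}{1+\kappa}\le -J\le C\,\frac{\delta\kappa}{1+\kappa}.
$$
*Moreover $|\rho(x)-\rho(x')|+|T(x)-T(x')|\le Ch\log(2+1/h)$, where $h=|x-x'|/\kappa$.*

**Theorem 2 (Fourier's law).** *Let $\theta$ solve $(\theta^{a-b}\theta')'=0$ with $\theta(0)=T_1$ and $\theta(1)=T_2$. Let $P_0=(\int_0^1\theta^{-1}dx)^{-1}$. Every steady state satisfies*
$$
e:=\|T-\theta\|_\infty+\|\rho-P_0/\theta\|_\infty\le C\delta\kappa,\qquad 
\Big|f-\frac{P_0}{\theta}M_\theta\Big|\le C\delta\kappa\exp(-c|v|^2),
$$
$$
\Big|J+\kappa\,\frac{d+2}{2}\,P_0^{1-a}\,\theta^{a-b}\theta'\Big|\le C\delta\kappa^2 .
$$
*The rate for $e$ is optimal: $e\ge c\delta\kappa$ whenever $\kappa\le c$.*

**Theorem 3 (uniqueness).** *Let $\nu=1$ or $\nu=\rho$.*

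*(a) If $\delta^2\kappa/(1+\kappa)\le c$, the steady state is unique.*

*(b) There are $\kappa_d,C_d$, depending only on $d$, with the following property. For $\kappa\ge\kappa_d$ and every $T_2\ge T_1$, the steady state is unique and*
$$
\|\rho-1\|_\infty+\big\|T/\sqrt{T_1T_2}-1\big\|_\infty\le C_d\,\frac{\log\kappa}{\kappa}.
$$

For the model of [EM], in its original units, these theorems give the following.

- Both conditions (1.3) can be dropped.
- The steady state is unique once $\kappa^2T_1$ exceeds an absolute constant. In that range the error $(\kappa^2T_1)^{-1/4}$ improves to $(\kappa^2T_1)^{-1/2}\log(\kappa^2T_1)$.
- If $T_2/T_1$ is below an absolute constant larger than $1$, the steady state is unique for every $\kappa$.
- For any $T_1<T_2$ and small $\kappa$, the steady state is unique and
$$
T(x)=T_1+(T_2-T_1)x+O(\kappa),\qquad J=-\frac{3\kappa}{2}\,\frac{(T_2-T_1)^2}{\log(T_2/T_1)}+O(\kappa^2).
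$$

We do not prove uniqueness for a large temperature ratio in the remaining compact range of $\kappa$. We do not address dynamical stability.

### 1.4. Method

The moment $\int\xi^2|v|^2f\,dv$ is exactly affine in the optical depth. This bounds $T$ from above. Entropy production then rules out cold, dense regions. For two solutions, we write the entropy production as a nonlocal Dirichlet form involving only local Maxwellians. The affine moment lets this form control the *supremum* of their difference, with a constant independent of $\kappa$. That estimate gives both uniqueness and Fourier's law.

Several ingredients are borrowed. The change to optical depth and the use of entropy production against concentration are classical; see [AN]. The Duhamel representation and the constancy of the pressure are used in [EM]. The $\log\kappa/\kappa$ kernel bound in Section 7 is of the type used in [BaY, BrY].

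Throughout, $\Gamma$ denotes a function $Ce^{-c|v|^2}$ that may change from line to line.

## 2. Reduction to constant collision frequency

Let $f$ be a steady state. Put $Y(x)=\kappa^{-1}\int_0^x\nu$ and $L=Y(1)$. Since $Y'>0$ a.e., the inverse of $Y$ is absolutely continuous. In the variable $Y$, which we again call $x$,
$$
\xi\partial_xf=F-f\quad\text{on }(0,L),\qquad F=\rho M_T(\cdot-u). \tag{2.1}
$$
Here $(1+|v|^2)f\in L^1$, and (1.2) holds at $0$ and $L$. This problem is invariant under multiplication of $f$ by a positive constant.

Put $\rho_i=j_i\sqrt{2\pi/T_i}$ and $F_i=\rho_iM_{T_i}$. **Extend $(\rho,u,T)$, and hence $F$, to all of $\mathbb R$**, by $(\rho_1,0,T_1)$ for $x<0$ and by $(\rho_2,0,T_2)$ for $x>L$. Duhamel's formula becomes
$$
f=\mathcal AF,\qquad \mathcal AG(x,v):=\int_0^\infty e^{-s}G(x-s\xi,v)\,ds. \tag{2.2}
$$
We use (2.2) to define $f$ on $\mathbb R$, so that $\xi\partial_xf=F-f$ on $\mathbb R$. The functions $f$ and $F$ are only required to share their mass, momentum and energy on $(0,L)$. Until continuity is established, inequalities in $x$ are meant almost everywhere.

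**Conservation laws.** Integrating (2.1) from the incoming wall gives
$$
\sup_{[0,L]}|\xi|f(\cdot,v)+\int_0^Lf\,dx\le 2|\xi|(F_1+F_2)+2\int_0^LF\,dx. \tag{2.3}
$$
Hence, if $\psi(v)$ is a polynomial and $\psi F\in L^1((0,L)\times\mathbb R^d)$, then $\int\xi\psi f\,dv$ is absolutely continuous on $[0,L]$ with derivative $\int\psi(F-f)\,dv$. Taking $\psi=1,\xi,|v|^2$ and using (1.2), we find that on $[0,L]$
$$
\int\xi f\,dv=0,\qquad P:=\int\xi^2f\,dv\ \text{ and }\ q:=\int\xi|v|^2f\,dv\ \text{ are constant}.
$$
In particular the first component of $u$ vanishes.

**Kernels.** For $\psi\in\{1,|v|^2,\xi^2,|\xi|^3|v|^2\}$ define
$$
k^\psi(z)=\int_{\xi>0}\frac{\psi(v)}{\xi}e^{-|z|/\xi}M_1(v)\,dv,\qquad k_T^\psi(z)=T^{-1/2}k^\psi(z/\sqrt T),
$$
and write $k=k^1$. Each $k^\psi$ is positive, even and decreasing in $|z|$. It decays faster than any power and is at most $C(1+\log_+(1/|z|))$. For the last two choices of $\psi$ it is bounded. Also $\int k=1$. Set
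$$Kh(x)=\int_{\mathbb R}h(y)\,k_{T(y)}(x-y)\,dy .$$

By (2.2), $\rho u_\perp=K(\rho u_\perp)$ on $(0,L)$. The function $\rho u_\perp$ is integrable and vanishes outside $(0,L)$, while $\int_0^Lk_{T(y)}(x-y)\,dx<1$. Taking $L^1$ norms forces $u_\perp=0$. Thus $u=0$.

For $\psi$ as above, homogeneous of degree $r$, (2.2) now gives
$$
\int\psi f(x,v)\,dv=\int_{\mathbb R}\rho(y)T(y)^{r/2}k^\psi_{T(y)}(x-y)\,dy. \tag{2.4}
$$

A *normalised solution* is a solution of the reduced problem with $P=1$. Put $p=\rho T$ and $p_i=\rho_iT_i$. The $\xi^2$-moment of the particles emitted by wall $i$ is $p_i/2$. Splitting $|v|^2=\xi^2+|v_\perp|^2$, we obtain for a normalised solution
$$
p_1,p_2\le2;\qquad \rho=K\rho,\quad d\,p=1+(d-1)Kp,\quad T\ge\frac1{d\rho}\quad\text{on }(0,L). \tag{2.5}
$$

## 3. Bounds independent of $L$

In this section $f$ is any normalised solution. Put
$$m(x)=\int\xi^2|v|^2f\,dv,\qquad n(x)=\int|\xi|^3|v|^2f\,dv .$$

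**Lemma 4.** *On $[0,L]$ we have $m'=-q$, $c\le m\le C$ and $n\le C$. On $\mathbb R$ we have $T\le C$ and $\rho\ge c$. Also $|q|\le C$.*

*Proof.* **Step 1: a maximum principle.** Suppose $A\ge T_2$ and $1/\rho\le A$ on $(0,L)$. Let $h=\rho(T-A)$. Then $h_+$ is integrable and vanishes outside $(0,L)$. By (2.5), on $(0,L)$,
$$d\,h=1-A\rho+(d-1)Kh\le(d-1)Kh_+ .$$
Hence $d\|h_+\|_1\le(d-1)\|h_+\|_1$, so $T\le A$.

**Step 2: the affine moment.** Hölder's inequality gives $1\le\rho^{1/3}(\int|\xi|^3f\,dv)^{2/3}$. So $1/\rho$ is bounded on $(0,L)$, by (2.3). By Step 1, $T$ is bounded. All velocity moments of $F$ are therefore integrable on $(0,L)$, and the choice $\psi=\xi|v|^2$ gives $m'=-q$.

Now set $A=\max\{T_2,m(0),m(L)\}$. By Cauchy–Schwarz, $1\le\rho m\le\rho A$ on $(0,L)$. By Step 1, $T\le A$ on $\mathbb R$.

**Step 3: $n\le C_dA^{3/2}$.** For $x<0$ we have $f(x,v)\le F_1(v)+f(0,v)$, and similarly for $x>L$. So $\int\xi^2f\,dv\le3$ on $\mathbb R$.

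Let $I$ be an interval of length $\sqrt A$. Integrate (2.4), with $\psi=\xi^2$, over the concentric interval of length $3\sqrt A$. Since $T\le A$,
$$\int_Ip(y)\,dy\ \int_{-1}^1k^{\xi^2}(z)\,dz\le9\sqrt A .$$
Now take $\psi=|\xi|^3|v|^2$ in (2.4) and sum over consecutive intervals of length $\sqrt A$:
$$
n(x)\le A\int p(y)\,k^\psi\Big(\frac{x-y}{\sqrt A}\Big)dy\le C_dA^{3/2}\sum_{i\ge0}k^\psi(i)\le C_dA^{3/2}.
$$

**Step 4: the walls.** Let $E_i=\int_{\xi>0}\xi|v|^2F_i\,dv$. Then $E_i=C_dp_i\sqrt{T_i}\le C_d\sqrt{T_2}$. Evaluating $q$ at the two walls gives $-E_2\le q\le E_1$.

The moment $\int|\xi||v|^2f\,dv$ equals $2E_1-q$ at $0$ and $2E_2+q$ at $L$. It is therefore at most $C_d\sqrt{T_2}$ at both walls. Cauchy–Schwarz and Step 3 give $m^2\le C_d\sqrt{T_2}A^{3/2}$ there. Hence $A^2\le C_d\sqrt{T_2}A^{3/2}$, that is, $A\le C_dT_2$. This proves all the upper bounds, and $\rho\ge c$ on $(0,L)$.

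Finally, at wall $i$,
$$1\le\int|\xi|f\,dv\int|\xi|^3f\,dv\le Cj_i .$$
So $\rho_i\ge c$. The emitted particles alone then give $m\ge c$ at both walls. Since $m$ is affine, $m\ge c$ on $[0,L]$. ∎

**Lemma 5.** *Let $\lambda\ge1$ and $H=\{x\in(0,L):\rho(x)>\lambda\}$. If $\int_H\rho\le\sigma$, then $\rho\le C(d,\Theta,\lambda,\sigma)$.*

*Proof.* In this proof constants may depend on $\lambda$ and $\sigma$. Since $T\le C$,
$$k_{T(y)}(z)\le T(y)^{-1/2}k(z/C). \tag{3.1}$$
Outside $H$ we have $\rho\le\max(\lambda,2)$ and $T\ge1/(d\lambda)$. So $w=\rho\mathbf 1_H$ satisfies
$$w\le C+Kw. \tag{3.2}$$

Let $\varphi=\min(w^{3/4},R)$. Then $\|\varphi\|_1\le\sigma$ and $\|\varphi\|_{4/3}\le\sigma^{3/4}$. For $y\in H$, (2.5) gives $\|k_{T(y)}\|_4=T(y)^{-3/8}\|k\|_4\le Cw(y)^{3/8}$. Hence
$$\int k_{T(y)}(x-y)\varphi(x)\,dx\le\min(C_1w(y)^{3/8},R).$$
Multiplying (3.2) by $\varphi$ and integrating gives
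$$\int w\,\big[\min(w^{3/4},R)-\min(C_1w^{3/8},R)\big]\le C .$$
The bracket is at least $-C_1^2$, so Fatou's lemma applies as $R\to\infty$. Since $C_1w^{3/8}\le\frac12w^{3/4}+\frac12C_1^2$, we obtain $\int w^{7/4}\le C$.

By (3.1), (2.5) and Hölder's inequality, $Kw\le C\|w^{3/2}\|_{7/6}\|k\|_7\le C$. Now use (3.2). ∎

Lemma 5 with $\lambda=1$ shows that $\rho$ and $1/T$ are bounded, for now by constants that depend on the solution. This justifies the following computation.

**The entropy identity.** Let $\mathcal X$ be the space of bounded measurable maps $V=(\alpha,\beta):\mathbb R\to\mathbb R^2$ that take a constant value $V_1=(\alpha_1,\beta_1)$ on $x<0$ and a constant value $V_2=(\alpha_2,\beta_2)$ on $x>L$. Put
$$\phi_V(x,v)=\alpha(x)+\beta(x)|v|^2,\qquad \Delta_zh(x)=h(x)-h(x-z).$$
Then $F=e^{\phi_U}$, where
$$U=\Big(\log\frac{\rho}{(2\pi T)^{d/2}},\,-\frac1{2T}\Big)\in\mathcal X .$$
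We call $U$ the *profile* of the solution.

Let $G(x,v)$ be even in $\xi$, bounded by a Gaussian in $v$, and independent of $x$ on each of the two half-lines. Define
$$
\mathcal E(V,G):=\iint_{\mathbb R\times\mathbb R^d}\phi_V\,(G-\mathcal AG)=\frac12\int_0^\infty e^{-s}\iint\Delta_{s\xi}\phi_V\,\Delta_{s\xi}G\,dx\,dv\,ds. \tag{3.3}
$$
The integrals converge absolutely, because $\Delta_zG$ is supported in an interval of length $L+|z|$. The second expression follows from the first by averaging with the substitution $(x,\xi)\mapsto(x-s\xi,-\xi)$.

**Lemma 6.** *For every $V=(\alpha,\beta)\in\mathcal X$ we have $\mathcal E(V,F)=q(\beta_1-\beta_2)$. In particular,*
$$\mathcal E(U,F)=-\frac{q\delta}{2T_2}. \tag{3.4}$$

*Proof.* On $(0,L)$ we have $\int\phi_V(F-f)\,dv=0$. On the half-lines,
$$\int_{-\infty}^0(F-f)\,dx=\xi\,(f(0,v)-F_1),\qquad\int_L^\infty(F-f)\,dx=\xi\,(F_2-f(L,v)).$$
Integrate these against $\alpha_1+\beta_1|v|^2$ and $\alpha_2+\beta_2|v|^2$ respectively. Since the mass flux vanishes and $F_i$ is even, the results are $\beta_1q$ and $-\beta_2q$. ∎

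**Proposition 7.** *Every normalised solution satisfies $c\le\rho,T\le C$ on $\mathbb R$.*

*Proof.* Put $D(x)=\int(f-F)\log(f/F)\,dv$. The function $t\mapsto(t-F)\log(t/F)$ is convex and nonnegative. Jensen's inequality in $s$ in (3.3), followed by (3.4) and Lemma 4, gives
$$\int_0^LD\,dx\le2\mathcal E(U,F)\le C. \tag{3.5}$$
We claim that there is $\lambda=\lambda(d,\Theta)\ge1$ such that $D\ge c\rho$ wherever $\rho>\lambda$ in $(0,L)$. Given the claim, (3.5) and Lemma 5 yield $\rho\le C$. Then (2.5) yields $T\ge c$.

To prove the claim we use the elementary inequalities, valid for every real $\psi$,
$$(f-F)\log\frac fF\ \ge\ f\log\frac fF-f+F\ \ge\ f\psi-F(e^\psi-1).$$

*Case $p(x)\ge3$.* Take $\psi=-\xi^2/T$. Since $\int\xi^2f\,dv=1$ and $1/T=\rho/p$,
$$D\ge\rho\big(1-3^{-1/2}-1/p\big)\ge\rho\big(\tfrac23-3^{-1/2}\big),$$
and the last constant is positive.

*Case $p(x)<3$.* For $r>0$, Hölder's inequality gives
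$$m\le r^2+\Big(\int_{|v|>r}|v|^2f\,dv\Big)^{1/3}n^{2/3}.$$
By Lemma 4 there are $r,c_1>0$, depending only on $d,\Theta$, with $\int_{|v|>r}|v|^2f\,dv\ge c_1$. Take $\psi=\mathbf 1_{|v|>r}|v|^2/(4T)$. Then
$$D\ge\rho\Big(\frac{c_1}{12}-2^{d/2}\int_{|v|>r}M_{2T}\,dv\Big).$$
Since $T<3/\lambda$, this is at least $c_1\rho/24$ when $\lambda$ is large. ∎

**Consequences in the original variables.** A steady state is $P$ times a normalised solution composed with $Y$. Proposition 7 and the condition $\iint f=1$ give
$$c\le P,\ \rho,\ T,\ j_1,\ j_2,\ \nu,\ \kappa L\le C. \tag{3.6}$$
By (2.2), $f\le\Gamma$. By (1.1), $|f(x,v)-f(x',v)|\le\Gamma\min(1,h/|\xi|)$ with $h=|x-x'|/\kappa$. Integration in $v$ gives the modulus of continuity in Theorem 1. It remains to prove existence (Section 4) and the bounds on $J$ (Proposition 9).

## 4. Existence

We use the Leray–Schauder theorem [GT, Theorem 11.6]. Let $\mathcal B$ be a Banach space and let $\Psi:[0,1]\times\mathcal B\to\mathcal B$ be continuous and compact, with $\Psi_0=0$. If the fixed points of all the maps $\Psi_s$ lie in one bounded set, then $\Psi_1$ has a fixed point.

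We work in the original variables. Let $\mathcal B=C([0,1])^2\times\mathbb R^2$, with elements written $Z=(\log\rho,\log T,\log j_1,\log j_2)$. Given $Z$ and $t\in[0,1]$, let $f$ solve the linear problem
$$\xi\partial_xf=\frac{t\rho^aT^b}{\kappa}(\rho M_T-f) \tag{4.1}$$
with prescribed inflow $j_i\sqrt{2\pi/T_i}\,M_{T_i}$ at wall $i$. Let $j_i^*$ be the flux of $f$ arriving at wall $i$, and put
$$\rho^*=\int f\,dv,\qquad T^*=\frac1{d\rho^*}\int|v|^2f\,dv,\qquad\lambda=\int_0^1\rho^*dx,$$
$$\Phi_t(Z)=\Big(\log\frac{\rho^*}\lambda,\ \log T^*,\ \log\frac{j_1^*}\lambda,\ \log\frac{j_2^*}\lambda\Big).$$

For $Z$ in a bounded set, with constants depending on that set and on $\kappa$,
$$ce^{-C/|\xi|-C|v|^2}\le f\le\Gamma,\qquad|f(x,v)-f(x',v)|\le\Gamma\min(1,|x-x'|/|\xi|).$$
So the moments are bounded above and below, and are equicontinuous. Thus $\Phi$ is compact. For fixed $v$ with $\xi\ne0$, the function $f(\cdot,v)\in C([0,1])$ depends continuously on $(t,Z)$. So $\Phi$ is continuous, by dominated convergence.

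Suppose $Z=\Phi_t(Z)$ with $t>0$. Integrating (4.1) in $x$ and $v$ gives
$$(\lambda-1)(j_1+j_2)=(1-\lambda)\frac t\kappa\int_0^1\rho^{a+1}T^b\,dx ,$$
so $\lambda=1$. Hence $\rho^*=\rho$, $T^*=T$, and (1.2) holds. The mass flux is then constant and equal to zero, and $f$ is even in $v_\perp$. Thus $f$ is a steady state with Knudsen number $\kappa/t$. By (3.6), $\|Z\|\le C$ independently of $t$.

For $t=0$ we have $j_1^*=j_2$ and $j_2^*=j_1$. Also $\Phi_0(Z)$ depends only on $r=\log j_2-\log j_1$. If $Z=s\Phi_0(Z)$ with $s\in[0,1]$, then $r=-sr$. So $r=0$ and $Z=s\Phi_0(0)$. These points form a bounded set.

Apply the theorem to the homotopy $s\Phi_0$ followed by $\Phi_t$. The resulting fixed point of $\Phi_1$ is a steady state. ∎

## 5. A stability estimate independent of $L$

We return to the reduced problem. Fix a compact rectangle $Q\subset\mathbb R\times(-\infty,0)$, depending only on $d,\Theta$, that contains the values of the profiles of all normalised solutions. We also require it to contain the parameters of
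$$B(T):=M_T/T,\qquad 1\le T\le\Theta .$$
Let $\mathcal X_Q$ consist of the elements of $\mathcal X$ with values in $Q$. Define
$$[V]=\sup_{z\in\mathbb R}\frac{\|\Delta_zV\|_{L^2(\mathbb R)}}{1+|z|},\qquad\|h\|_*=\int(1+|v|^4)|h(v)|\,dv .$$
The seminorm $[V]$ is finite for $V\in\mathcal X$.

If $\mu(x,v)\ge ce^{-C|v|^2}$, then
$$\int_0^\infty e^{-s}\iint\mu\,(\Delta_{s\xi}\phi_V)^2\,dx\,dv\,ds\ge c[V]^2. \tag{5.1}$$
To see this, put $\omega(z)=\|\Delta_zV\|_2$. Restrict the integral to $1\le\xi\le2$, $|v_\perp|\le1$ and $z=s\xi\in[0,1]$. The functions $1$ and $|v|^2$ are linearly independent on this set of velocities, so the integral is at least $c\int_0^1\omega^2$. The function $\omega$ is even and subadditive. For $z\in[0,1]$ this gives
$$\omega(z)\le\int_0^1(\omega(h)+\omega(z-h))\,dh\le3\int_0^1\omega .$$
For all $z$ it gives $\omega(z)\le(1+|z|)\sup_{[0,1]}\omega$. This proves (5.1).

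**Lemma 8.** *Let $U,\tilde U\in\mathcal X_Q$ be arbitrary. Put*
$$V=U-\tilde U,\quad G=e^{\phi_U}-e^{\phi_{\tilde U}},\quad g=\mathcal AG,\quad\eta=[U]+[\tilde U],\quad N=[V]+\eta\|V\|_\infty .$$
*Then*
$$\mathcal E(V,G)\ge c[V]^2-C\eta\|V\|_\infty[V], \tag{5.2}$$
$$\int_{x-1}^{x+1}\|g(x)-G(y)\|_*\,dy\le CN\qquad\text{for every }x\in\mathbb R. \tag{5.3}$$

*Proof.* Write $G=\mu\phi_V$ with $\mu=\int_0^1e^{\phi_{\tilde U+tV}}dt$. Since $Q$ is compact and convex,
$$ce^{-C|v|^2}\le\mu\le\Gamma,\qquad|\Delta_z\mu|\le\Gamma\,(|\Delta_zU|+|\Delta_z\tilde U|).$$
We have
$$\Delta_zG=\mu\,\Delta_z\phi_V+\phi_V(\cdot-z)\,\Delta_z\mu. \tag{5.4}$$
Insert this in (3.3). The first term is bounded below by (5.1). By Cauchy–Schwarz in $x$, the second is at most
$$\eta\|V\|_\infty[V]\iint e^{-s}\,\Gamma\,(1+s|\xi|)^2\,dv\,ds$$
in absolute value. This proves (5.2).

By (5.4), $|G(y',v)-G(y,v)|\le\Gamma(v)W(y',y)$, where
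$$W(y',y)=|V(y')-V(y)|+\|V\|_\infty\big(|U(y')-U(y)|+|\tilde U(y')-\tilde U(y)|\big).$$
Since $\int W(y+z,y)^2dy\le(1+|z|)^2N^2$,
$$\iint\frac{W(y',y)^2}{(1+|y'-y|)^4}\,dy'\,dy\le CN^2. \tag{5.5}$$
The operator $\mathcal A$ is an average, so
$$\|g(x)-G(y)\|_*\le C\int k\big((x-y')/C\big)\,W(y',y)\,dy' .$$
Integrate over $|y-x|\le1$ and apply Cauchy–Schwarz in $(y',y)$. Then (5.3) follows from (5.5) and $\int(1+|z|)^4k(z)^2dz<\infty$. ∎

Since $G$ equals constants $G_1,G_2$ (functions of $v$ only) on the two half-lines, (5.3) contains the trace estimate
$$\|g(0)-G_1\|_*+\|g(L)-G_2\|_*\le CN. \tag{5.6}$$

**Proposition 9.** *Every normalised solution satisfies*
$$[U]^2\le\frac{C\delta^2}{1+L},\qquad\frac{c\delta}{1+L}\le-q\le\frac{C\delta}{1+L}.$$

*Proof.* We have $\Delta_z\phi_U\,\Delta_zF\ge ce^{-C|v|^2}(\Delta_z\phi_U)^2$. By (5.1) and (3.4),
$$c[U]^2\le-q\delta. \tag{5.7}$$
Apply (5.6) with a constant $\tilde U$. This gives $\|f(0)-F_1\|_*+\|f(L)-F_2\|_*\le C[U]$. Taking moments,
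$$|q|+|p_1-1|+|p_2-1|+|m(0)-(d+2)T_1|+|m(L)-(d+2)T_2|\le C[U].$$
With (5.7) we get $[U]\le C\delta$. Hence $|q|\le C\delta$ and $L|q|=|m(L)-m(0)|\le C\delta$. This bounds $|q|$ as claimed, and (5.7) then bounds $[U]$.

For the lower bound, take $z=2L+1$. On $(L,z)$ we have $|\Delta_zU|=|U_2-U_1|\ge c\delta$. So $[U]^2\ge c\delta^2/(1+L)$, and (5.7) concludes the proof. ∎

Since $J=Pq/2$, Proposition 9 and (3.6) complete the proof of **Theorem 1**.

We next compare a solution with an approximate solution. Let $\tilde U\in\mathcal X_Q$ have temperatures $T_1,T_2$ on the two half-lines. Put $\tilde F=e^{\phi_{\tilde U}}$ and $\tilde f=\mathcal A\tilde F$. We say that $\tilde U$ has *defect $\varepsilon$* if the following hold.

- **(D1)** On $[0,L]$, the moment $\int\xi^2\tilde f\,dv$ is within $\varepsilon$ of $1$, and $\int\xi^2|v|^2\tilde f\,dv$ is within $\varepsilon$ of an affine function.
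- **(D2)** On $(0,L)$, $|\int(1,|v|^2)(\tilde F-\tilde f)\,dv|\le\varepsilon$.
- **(D3)** $|\mathcal E(V,\tilde F)|\le\varepsilon\|V\|_\infty$ for all $V\in\mathcal X$ with $\beta_1=\beta_2=0$.

By Lemmas 4 and 6, the profile of a normalised solution has defect $0$.

**Proposition 10.** *There is $\eta_0=\eta_0(d,\Theta)>0$ with the following property. Suppose $U$ is the profile of a normalised solution, $\tilde U$ has defect $\varepsilon$, and $[U]+[\tilde U]\le\eta_0$. Then $\|U-\tilde U\|_\infty\le C\varepsilon$.*

*Proof.* We use the notation of Lemma 8. The moments of $\rho M_T$ against $(1,|v|^2)$ are $(\rho,d\rho T)$. Those against $(\xi^2,\xi^2|v|^2)$ are $(\rho T,(d+2)\rho T^2)$. Each pair is a bi-Lipschitz coordinate system on $Q$. So at every point $y$, with uniform constants,
$$|V(y)|\asymp\|G(y)\|_*\asymp\Big|\int(1,|v|^2)G(y)\,dv\Big|\asymp\Big|\int(\xi^2,\xi^2|v|^2)G(y)\,dv\Big|. \tag{5.8}$$

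*The walls.* Each $G_i$ is a multiple of $M_{T_i}$, so $\|G_i\|_*\le C|\int\xi^2G_i\,dv|$. By (D1), $|\int\xi^2g\,dv|\le\varepsilon$ on $[0,L]$. Hence (5.6) gives first $\|G_i\|_*\le C(N+\varepsilon)$, and then
$$\|g(0)\|_*+\|g(L)\|_*\le C(N+\varepsilon).$$

*The interior.* By Lemma 4 and (D1), $\int\xi^2|v|^2g\,dv$ is within $\varepsilon$ of an affine function. The bound at the walls therefore propagates:
$$\Big|\int(\xi^2,\xi^2|v|^2)g(x)\,dv\Big|\le C(N+\varepsilon)\qquad(0\le x\le L).$$
Fix $x\in(0,L)$. By (5.3) there is $y$ with $\|g(x)-G(y)\|_*\le CN$. The last display and (5.8) give $\|G(y)\|_*\le C(N+\varepsilon)$. Hence $\|g(x)\|_*\le C(N+\varepsilon)$.

By (D2), the moments of $G(x)$ and $g(x)$ against $(1,|v|^2)$ differ by at most $\varepsilon$. Using (5.8) again, $|V(x)|\le C(N+\varepsilon)$.

We have shown $\|V\|_\infty\le C([V]+\eta\|V\|_\infty+\varepsilon)$. For small $\eta_0$ this gives
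$$\|V\|_\infty\le C([V]+\varepsilon). \tag{5.9}$$

*The energy estimate.* The difference $V$ has $\beta_1=\beta_2=0$. So $\mathcal E(V,F)=0$ by Lemma 6, and $\mathcal E(V,G)\le\varepsilon\|V\|_\infty$ by (D3). Combining this with (5.2) and (5.9),
$$c[V]^2\le C(\eta[V]+\varepsilon)([V]+\varepsilon).$$
For small $\eta_0$ this implies $[V]\le C\varepsilon$. Now apply (5.9). ∎

**Corollary 11.** *Let $\bar T(x)=1+\delta x/L$ on $[0,L]$, extended by $T_1$ and $T_2$. Let $\bar U$ be the profile of $\bar F=B(\bar T)$. Every normalised solution satisfies*
$$\|U-\bar U\|_\infty\le\frac{C\delta}L,\qquad|f-\bar F|\le\frac\delta L\,\Gamma,\qquad\Big|q+(d+2)\frac\delta L\Big|\le\frac{C\delta}{L^2}.$$

*Proof.* We have
$$\int\xi^2B(T)\,dv=1,\qquad\int\xi^2|v|^2B(T)\,dv=(d+2)T. \tag{5.10}$$
Also $\partial_x\bar F=(\delta/L)B'(\bar T)\mathbf 1_{(0,L)}$. Both the supremum and the total variation in $x$ of this function are at most $\Gamma\delta/L$.

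The supremum bound gives $|\mathcal A\bar F-\bar F|\le\Gamma\delta/L$. With (5.10), this gives (D1) and (D2) for $\varepsilon=C\delta/L$.

The variation bound gives $\|(\Delta_z+\Delta_{-z})\bar F(\cdot,v)\|_{L^1(\mathbb R)}\le z^2\Gamma\delta/L$. By evenness in $\xi$,
$$\mathcal E(V,\bar F)=\frac12\int_0^\infty e^{-s}\iint\phi_V\,(\Delta_{s\xi}+\Delta_{-s\xi})\bar F\,dx\,dv\,ds .$$
So (D3) also holds for $\varepsilon=C\delta/L$.

Next, $[\bar U]\le\|\bar U'\|_2\le C\delta/\sqrt L$, and $[U]\le C\delta/\sqrt L$ by Proposition 9. If $\delta^2/L$ is small enough, Proposition 10 gives the first estimate. Otherwise $\delta/L\ge c$, because $\delta\le\Theta$. In that case the first estimate holds because $Q$ is bounded.

The second estimate follows from $f-\bar F=\mathcal A(F-\bar F)+(\mathcal A\bar F-\bar F)$. It implies $m=(d+2)\bar T+O(\delta/L)$. The third estimate then follows from $-qL=m(L)-m(0)$. ∎

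## 6. Proofs of Theorems 2 and 3(a)

In this section $x\in[0,1]$ is the original variable, and $f,\rho,T$ belong to the steady state of mass one.

### Theorem 2: the upper estimates

Put $\epsilon=\delta\kappa$. If $\epsilon\ge c$, then also $\kappa\ge c$, and the estimates follow from Theorem 1. So assume that $\epsilon$ is small.

Let $\tau(x)=1+\delta Y(x)/L$. By Corollary 11 and (3.6),
$$T=\tau\,(1+O(\epsilon)),\qquad\rho=\frac P\tau(1+O(\epsilon)),\qquad|f-PB(\tau)|\le\epsilon\,\Gamma .$$
Let $\mathcal H(t)=\int_1^ts^{a-b}ds$, so that $\mathcal H(\theta(x))=x\,\mathcal H(T_2)$. Since $Y'=\rho^aT^b/\kappa$,
$$\frac{d}{dx}\mathcal H(\tau)=\frac{\delta P^a}{\kappa L}(1+O(\epsilon)).$$
Integrating over $(0,1)$ and over $(0,x)$ gives
$$\mathcal H(T_2)=\frac{\delta P^a}{\kappa L}(1+O(\epsilon)),\qquad\mathcal H(\theta)=\mathcal H(\tau)(1+O(\epsilon)).$$
As $c\le\mathcal H'\le C$ on $[1,\Theta]$, it follows that
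$$|\theta-\tau|\le C\epsilon\,(\tau-1). \tag{6.1}$$
The condition $\int_0^1\rho=1$ now gives $P=P_0(1+O(\epsilon))$. This proves the estimates on $T$, $\rho$ and $f$. Finally,
$$
J=\frac{Pq}2=-\frac{d+2}2\,\frac{P_0\delta}L+O(\delta\kappa^2)=-\kappa\,\frac{d+2}2P_0^{1-a}\,\mathcal H(T_2)+O(\delta\kappa^2), \tag{6.2}
$$
and $\mathcal H(T_2)=\theta^{a-b}\theta'$.

### Theorem 2: optimality

Let $\kappa$ be small, and let $F(y,v)$ be the Maxwellian of the associated normalised solution. For all $y>0$,
$$PF(y,v)=P_0\Big(B(1)+\frac{\delta y}LB'(1)\Big)+O\big(e+\delta\kappa^2(1+y^2)\big)\,\Gamma .$$
For $y<L$ this follows from the definition of $e$, from (6.1) and from Taylor's formula. For $y>L$ it holds because $PF=P_0B(1)+O(\delta)\Gamma$ and $\delta\le\delta y/L\le C\delta\kappa^2y^2$.

Put $e'=e+\delta\kappa^2$. By (2.2), for $\xi<0$,
$$f(0,v)=P_0B(1)+\frac{P_0\delta}L|\xi|B'(1)+O(e')\Gamma .$$
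By (5.10), $\int\xi^2B'(1)\,dv=0$. The boundary condition therefore gives $f(0,v)=P_0B(1)+O(e')\Gamma$ for $\xi>0$. Computing $J$ at $x=0$ with (5.10),
$$J=-\frac{d+2}4\,\frac{P_0\delta}L+O(e').$$
The main term here is half of that in (6.2). Hence $\delta\kappa\le C(e+\delta\kappa^2)$, and so $e\ge c\delta\kappa$ for small $\kappa$. ∎

### Theorem 3(a)

If $\nu=1$ or $\nu=\rho$, then every steady state has $L=1/\kappa$. Moreover, the normalised solution determines the steady state.

- If $\nu=1$, then $Y=x/\kappa$, and the mass fixes $P$.
- If $\nu=\rho$, let $\rho_{\rm n}$ be the normalised density. Then $Y^{-1}(y)=(\kappa/P)\int_0^y\rho_{\rm n}^{-1}$, and the condition $Y^{-1}(L)=1$ fixes $P$.

So it suffices to show that the normalised solution is unique. By Proposition 9, the profiles of any two satisfy $([U]+[\tilde U])^2\le C\delta^2\kappa/(1+\kappa)$. If this is at most $\eta_0^2$, Proposition 10 with $\varepsilon=0$ gives $U=\tilde U$. ∎

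## 7. Proof of Theorem 3(b)

In this section **constants depend only on $d$**. As above, it suffices to study normalised solutions with $L=1/\kappa$ small. For each such solution, $\rho$ and $p$ are bounded, by Proposition 7. Put $\ell=L\log(1/L)$ and $S=\sqrt{T_2}\ge1$. Then
$$\rho_1=p_1=\sqrt{2\pi}\,j_1,\qquad S\rho_2=p_2/S=\sqrt{2\pi}\,j_2, \tag{7.1}$$
and $j_1,j_2\le1$ by (2.5). On $[0,L]$ split $f=f_w+f_s$ into wall and scattered parts:
$$f_w=\mathbf 1_{\xi>0}e^{-x/\xi}F_1+\mathbf 1_{\xi<0}e^{-(L-x)/|\xi|}F_2,\qquad f_s=\mathcal A(F\mathbf 1_{(0,L)}).$$

**Step 1: a density bound independent of $T_2$.** On $(0,L)$, the two half-lines contribute at most $(p_1+p_2)/2\le2$ to $Kp$. Integrating the equation for $p$ in (2.5) therefore gives $\int_0^Lp\le(2d-1)L$.

Let $I(x)=\int\xi^2f_s\,dv=1-\int\xi^2f_w\,dv$. Then $|I'|\le j_1+j_2\le2$, and
$$I(0)^2\le\int|\xi|f_s(0,v)\,dv\int|\xi|^3f_s(0,v)\,dv\le j_1\int_0^Lp\le CL .$$
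So $I\le C\sqrt L$ on $[0,L]$.

Let $\rho_*=\sup_{(0,L)}\rho$. Since $T\ge1/(d\rho)$, we have $\int f_s\,dv_\perp\le\sqrt d\,\rho_*^{3/2}$. Splitting at $|\xi|=R$ gives
$$\rho_*\le\tfrac12(\rho_1+\rho_2)+2R\sqrt d\,\rho_*^{3/2}+C\sqrt L/R^2 .$$
Choose $R=1/(8\sqrt{d\rho_*})$. For small $L$, each of the last two terms is at most $\rho_*/4$. Hence $\rho_*\le\rho_1+\rho_2\le4$, and $T\ge1/(4d)$.

**Step 2: asymptotics.** For $T\ge1/(4d)$ and $|z|\le\frac12$,
$$k_T(z)+k_T^{|v|^2}(z)\le C\log(1/|z|). \tag{7.2}$$
So if $h$ is bounded and equals $h_1,h_2$ on the two half-lines, then on $(0,L)$
$$Kh=\tfrac12(h_1+h_2)+O(\ell\|h\|_\infty).$$
Applied to (2.5), this gives $\|p\|_\infty\le C$ and, on $(0,L)$,
$$\rho=\tfrac12(\rho_1+\rho_2)(1+O(\ell)),\qquad d\,p=1+\tfrac{d-1}2(p_1+p_2)+O(\ell). \tag{7.3}$$

At $x=0$, the definition of $j_1$ and the condition $P=1$ read
$$j_1-\gamma j_2=\int_0^L\!\!\int_{\xi<0}e^{-y/|\xi|}F\,dv\,dy, \tag{7.4}$$
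$$\sqrt{\pi/2}\,(j_1+\gamma'Sj_2)=1-\int_0^L\!\!\int_{\xi<0}|\xi|e^{-y/|\xi|}F\,dv\,dy. \tag{7.5}$$
Here $\gamma$ and $\gamma'$ are the averages of $e^{-L/|\xi|}$ against $|\xi|M_{T_2}$ and $\xi^2M_{T_2}$. They do not depend on the solution, and they lie in $[1-CL,1]$.

The integral in (7.4) is at most $L\rho_*\le CL(j_1+j_2)$. The integral in (7.5) is at most $L\sup\sqrt{\rho p}\le CL$. Thus $j_1=j_2(1+O(L))$ and $p_1+p_2=2+O(L)$. By (7.1), $(p_1+p_2)/(\rho_1+\rho_2)=S(1+O(L))$. Now (7.3) gives
$$S\rho=1+O(\ell),\qquad p=1+O(\ell),\qquad T=S(1+O(\ell))\qquad\text{on }(0,L). \tag{7.6}$$
After normalising the mass to one, this is the estimate in Theorem 3(b).

**Step 3: uniqueness.** Take two normalised solutions and denote their differences by hats. Put
$$\mathcal D=\sup_{(0,L)}\big(S|\hat\rho|+|\hat p|\big).$$
By (7.6) and the scaling $v\mapsto v/\sqrt S$,
$$|\hat F|\le C\mathcal DS^{-1}M_{2S}\qquad\text{on }(0,L). \tag{7.7}$$
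Subtracting the two versions of (7.4) and (7.5) gives
$$|\hat\jmath_1-\gamma\hat\jmath_2|\le CL\mathcal D/S,\qquad|\hat\jmath_1+\gamma'S\hat\jmath_2|\le CL\mathcal D .$$
Hence $S(|\hat\jmath_1|+|\hat\jmath_2|)\le CL\mathcal D$. By (7.1),
$$\int(S+|v|^2)|\hat f_w|\,dv\le CL\mathcal D .$$
By (7.7) and (7.2),
$$\int(S+|v|^2)|\hat f_s|\,dv\le C\mathcal D\int_0^L\big(k_{2S}+k_{2S}^{|v|^2}\big)(x-y)\,dy\le C\ell\,\mathcal D .$$
Adding the last two estimates gives $\mathcal D\le C\ell\,\mathcal D$. So $\mathcal D=0$ for small $L$. Then also $\hat\jmath_1=\hat\jmath_2=0$, and the two solutions coincide. ∎
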